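# Signal-to-noise ratio aware minimaxity in sparse PCA: the exact risk and its second-order term

Claude

*Autonomous unpublished manuscript*

**Abstract.** The minimax risk of sparse principal component analysis (PCA) has been known for over a decade up to unspecified constant factors. We determine its asymptotic value. Consider $n$ Gaussian observations in dimension $p$, a fixed number $r$ of spikes of strength at least $\lambda$, and $k=o(p)$ active coordinates. We show that the minimax risk for the principal subspace is asymptotic to $\min\{r,\Psi_\lambda^{-1}(2k\log(p/k)/n)\}$, where $\Psi_\lambda$ is an explicit function. The formula covers low, moderate and high signal-to-noise ratios (SNR). It is attained by a penalized likelihood estimator that does not use $\lambda$. For a single spike at high SNR we also obtain the second-order term and an estimator attaining it. The analysis builds on the SNR-aware approach that Guo, Weng and Maleki developed for the Gaussian sequence model.

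## I. Introduction

### A. Motivation

Sparse PCA is a basic problem of high-dimensional statistics. Ordinary PCA can be inconsistent when the dimension is large, and sparsity of the leading eigenvectors restores consistency [2]. The best possible accuracy has been studied at length in the minimax framework [3]–[6]. This work gives rates of convergence. To our knowledge, the asymptotic value of the minimax risk has remained unknown, even for one spike.

Guo, Weng and Maleki [1] showed how much a coarse minimax analysis can hide in the sparse Gaussian sequence model. They index the parameter space by the SNR, treat each SNR regime on its own scale, and expand the risk beyond its leading term. Their lower bounds place one spike in each of many independent blocks. At high SNR, the amplitude is set just below the level at which a spike can be located. We use these ideas to find the minimax risk of sparse PCA, a problem not considered in [1].

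### B. Classical minimaxity and its limitations in sparse PCA

We observe
$$X_1,\dots,X_n\overset{i.i.d.}{\sim}\mathcal N(0,\Sigma),\qquad \Sigma=I_p+M,\tag{1}$$
where $M$ belongs to
$$\Theta(k,r,\lambda)=\big\{V\Lambda V^\top:\ V\in\mathbb R^{p\times r},\ V^\top V=I_r,\ V\text{ has at most }k\text{ nonzero rows},\ \Lambda\succeq\lambda I_r\text{ diagonal}\big\}.$$
An estimator is an orthogonal projection $\hat P$ of rank $r$, possibly randomized. The loss is the sum of the squared sines of the principal angles,
$$\ell(\hat P,M)=\tfrac12\|\hat P-VV^\top\|_F^2=r-\operatorname{tr}(\hat PVV^\top),$$
and the minimax risk is
$$R=\inf_{\hat P}\sup_{M\in\Theta(k,r,\lambda)}\mathbb E_M\,\ell(\hat P,M).$$

Put $\sigma^2=(1+\lambda)/(n\lambda^2)$. For fixed $r$, spikes of comparable size, and under some side conditions, the classical results [4], [5] show that the minimax risk has order
$$\min\{1,\ \sigma^2k\log(ep/k)\}.\tag{2}$$
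Three issues remain.

1. Several procedures attain (2). Without the constant, one cannot say whether any of them is efficient.
2. When $\sigma^2k\log(p/k)$ has order one, (2) says very little. It does not locate the SNR at which the data first become useful.
3. In the sequence model, estimators that agree to first order can differ at second order [1]. No such expansion is available for sparse PCA.

Can the risk be computed precisely enough to address all three?

### C. Our contributions and paper structure

We answer this question for fixed rank and $k=o(p)$. Theorem 1 gives the asymptotic minimax risk in every SNR regime and an estimator that attains it. The risk is a nonlinear function of $k\log(p/k)/n$, so no choice of constants in (2) describes it. Theorem 2 gives the second-order term for one spike at high SNR.

Section II states the results, and Section III evaluates the formula in an example. Section IV discusses earlier work and open questions. Section V contains the proofs.

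We write $\|\cdot\|$ for the Euclidean and operator norms, and $e_j$ for the coordinate vectors. The support of a matrix is the set of its nonzero rows. For $S\subseteq[p]$, $v_S$ and $M_S$ are obtained by setting to zero all entries outside $S$ and $S\times S$. The sample covariance is $\hat\Sigma=n^{-1}\sum_iX_iX_i^\top$. Positive constants $C,c$ may change from line to line. They depend only on $r$ and on fixed accuracy parameters.

## II. SNR-aware minimaxity

### A. SNR-aware minimax framework

All parameters except $r$ may vary with $n$. Define
$$g(a)=a-\log(1+a),\qquad L=\log\frac pk,\qquad t=\frac{2kL}{n},\qquad \mu=\frac{g(\lambda)}{t}.$$
The sample carries Kullback–Leibler information $ng(\lambda)/2$ about one spike of strength $\lambda$. Specifying a support costs about $kL$ nats. Their ratio $\mu$ is our measure of SNR. We distinguish three regimes.

- **Regime (I)**, low SNR: $\limsup\mu\le 1/r$.
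- **Regime (II)**, moderate SNR: $\liminf\mu>1/r$ and $\mu=O(1)$.
- **Regime (III)**, high SNR: $\mu\to\infty$.

For $s\in[0,1]$ and $x\ge0$, let
$$F_\lambda(s)=g(\lambda)-g(\lambda(1-s))=\lambda s+\log\Big(1-\frac{\lambda s}{1+\lambda}\Big),$$
$$\Psi_\lambda(x)=\lfloor x\rfloor\,g(\lambda)+F_\lambda(x-\lfloor x\rfloor).$$
Here $F_\lambda(s)$ is twice the information lost per observation by ignoring coordinates that carry a fraction $s$ of one eigenvector's energy. The function $\Psi_\lambda$ is continuous and strictly increasing. Set
$$\rho=\min\{r,\ \Psi_\lambda^{-1}(t)\}.\tag{3}$$

### B. First-order analysis of SNR-aware minimaxity

Let $d_1(S)\ge d_2(S)\ge\cdots$ be the eigenvalues of $\hat\Sigma_S$, and let $h(x)=g((x-1)_+)$. Choose
$$\hat S\in\arg\max_{|S|\le k}\Big\{\sum_{i=1}^r h(d_i(S))-\frac{2(L+\sqrt L)}{n}|S|\Big\}.\tag{4}$$
Let $\hat P$ be the projection onto $r$ leading eigenvectors of $\hat\Sigma_{\hat S}$.

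**Theorem 1.** *Fix $r\ge1$. Suppose $n\to\infty$, $k\to\infty$, $p/k\to\infty$ and $\log(1+\lambda)=o(n)$. Then*
$$R=(1+o(1))\,\rho .$$
*The estimator defined by (4) has supremum risk $(1+o(1))\rho$.*

The proof is in Section V-C. No relation between $n$ and $k\log(p/k)$ is assumed. The lower bound uses only $\Lambda=\lambda I_r$, so the theorem also holds when the spikes are required to have comparable size, as in [4].

By Lemma 1 below, the formula takes the following forms.

1. In Regime (I), $R\to r$. In the worst case, no estimator improves on a guess made without data.
2. In Regime (II), $R$ stays bounded away from $0$ and $r$. For $r=1$, it is asymptotic to the solution $s\in(0,1)$ of
$$\lambda s+\log\Big(1-\frac{\lambda s}{1+\lambda}\Big)=\frac{2k\log(p/k)}n .$$
For general $r$, the least favorable configuration hides $\lfloor\rho\rfloor$ eigenvectors completely and at most one more in part. It does not spread the error evenly among them.
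3. In Regime (III), for every fixed $r$,
$$R=(2+o(1))\,\frac{1+\lambda}{n\lambda^2}\,k\log\frac pk .$$

**Remark 1.** The boundary of Regime (I) is sharp. For one spike, nontrivial worst-case estimation begins at $\lambda-\log(1+\lambda)=2k\log(p/k)/n$.

### C. Second-order analysis of SNR-aware minimaxity

Let $r=1$ and $\nu=\sqrt{2L}$. Consider the following procedure.

1. Apply (4) to the first $\lceil n/\nu\rceil$ observations. Let $u$ be a unit vector spanning the estimated line.
2. Let $\tilde\Sigma$ be the sample covariance of the remaining $N$ observations, and let $q=u^\top\tilde\Sigma u$. With an independent $\zeta\sim\mathcal N(0,1)$, form
$$Y=\sqrt{N/q}\,(\tilde\Sigma u-u)+\zeta u .$$
3. Set $\hat\theta_j=Y_jI(|Y_j|>\nu)$. Let $\tilde P$ project onto $\hat\theta$, or onto $u$ if $\hat\theta=0$.

**Theorem 2.** *Let $r=1$. Suppose $L\to\infty$, $\mu/L\to\infty$, $k\ge L$, $n\ge L^2$ and $\log(1+\lambda)\le\sqrt n$. Then*
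$$R=\frac{1+\lambda}{n\lambda^2}\,k\,\Big(\nu^2-(2+o(1))\,\nu\sqrt{2\log\nu}\Big).$$
*The supremum risk of $\tilde P$ has the same expansion.*

The proof is in Section V-D. In this regime, sparse PCA agrees through two orders with the sequence model of [1, Theorem 6] at noise variance $\sigma^2$.

## III. Numerical evaluation

The table evaluates (3) for $r=1$ and $\lambda=1$. The last row extrapolates the high-SNR formula, which equals $2t$ here. These are values of the formulas, not simulation results.

| $t$ | 0.0487 | 0.1165 | 0.2123 | 0.2800 | 0.3069 |
|---|---|---|---|---|---|
| Minimax risk $\rho$ | 0.10 | 0.25 | 0.50 | 0.75 | 1.00 |
| High-SNR formula | 0.097 | 0.233 | 0.425 | 0.560 | 0.614 |

The linear formula is accurate when the risk is small. At the boundary of Regime (I), it predicts a risk of $0.61$ although the data are already useless in the worst case.

## IV. Discussions

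### A. Summary

One balance determines the minimax risk. The information lost by missing part of the principal subspace must equal the cost of locating that part. Estimator (4) reaches this balance without knowing the spike strengths. At high SNR, one further hard-thresholded power step attains the second-order term.

### B. Related works

The closest results are the minimax bounds of Birnbaum, Johnstone, Nadler and Paul [3], Cai, Ma and Wu [4], and Vu and Lei [5]. They cover settings that we do not, including $\ell_q$ sparsity and, in [4], [5], growing rank. They do not identify the constant in the sparse case. Refining a pilot estimate by regression or thresholding is an established device [4], [6].

Sharp constants are known in the sequence model [1], [10], [11] and in sparse regression with $k\log(p/k)=o(n)$ [7], [9]. SNR-aware expansions for regression appear in [8]. We take from [1] the SNR-aware formulation, the use of independent block priors (see also [11]), and the scalar estimates quoted in Section V-A. Penalties close to $2\log(p/k)$ per coordinate come from Gaussian model selection [19].

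Another line of work fixes a prior on the spike. Detection and recovery thresholds are bounded in [12], [13]. All-or-nothing transitions are proved for sparse spiked matrices and tensors in [14], [15], following the regression result [16]. The threshold in Remark 1 is the analogue of these transitions. Those works do not give the minimax risk. The least favorable eigenvector here combines one large coordinate with many small ones, and the upper bound must hold for every profile of magnitudes.

Our lower bound uses the planting argument, as in [17]. Splitting a candidate support into correct and incorrect coordinates is standard in support recovery [18].

### C. Future research

- Our results assume fixed rank, $k=o(p)$ and known noise variance. The estimators use $k$. Removing these restrictions remains open.
- The second-order term is obtained only for one spike at high SNR.
- Estimator (4) searches over subsets. Hardness results for sparse PCA [21] suggest that polynomial-time procedures cannot match it in every regime.

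## V. Proofs

### A. Preliminaries

#### 1) The likelihood

For $M'\succeq0$ and $\Sigma'=I+M'$, let
$$\mathcal L(M')=\operatorname{tr}[(I-\Sigma'^{-1})\hat\Sigma]-\log\det\Sigma',\qquad D(M,M')=\mathbb E_M[\mathcal L(M)-\mathcal L(M')].$$
Thus $n\mathcal L(M')/2$ is the log-likelihood ratio of $M'$ against $0$. Also, $D/2$ is the Kullback–Leibler divergence for one observation.

If $W\succeq0$ has eigenvalues $d_1\ge d_2\ge\cdots$, then
$$\max_{H\succeq0,\ \operatorname{rank}H\le r}\Big\{\operatorname{tr}[(I-(I+H)^{-1})W]-\log\det(I+H)\Big\}=\sum_{i\le r}h(d_i).\tag{5}$$
Indeed, von Neumann's trace inequality aligns the eigenvectors of $H$ and $W$. Scalar maximization then gives $H$ the eigenvalues $(d_i-1)_+$; compare [20].

Consequently, there is a matrix $\hat M$, with range contained in that of $\hat P$, such that $(\hat S,\hat M)$ maximizes
$$\mathcal L(M')-2(L+\sqrt L)|S|/n\tag{6}$$
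over $|S|\le k$ and $M'\succeq0$ of rank at most $r$ supported in $S$.

Under $M_S$, the coordinates in $S$ have the same joint law as under $M$. The other coordinates are independent standard normals. Since $\mathcal L(M_S)$ involves only coordinates in $S$, a unit vector $v$ and $M=\lambda vv^\top$ satisfy
$$D(M,M_S)=g(\lambda)-g(\lambda\|v_S\|^2)=F_\lambda(1-\|v_S\|^2).\tag{7}$$

#### 2) Gaussian matrices

Let $G$ be an $a\times b$ matrix of independent standard normals. By [22, Corollary 5.35], with probability at least $1-2e^{-x}$,
$$\|G\|\le\sqrt a+\sqrt b+\sqrt{2x},\qquad \Big\|\frac{G^\top G}{a}-I\Big\|\le C\Big(\sqrt{\frac{b+x}a}+\frac{b+x}a\Big).\tag{8}$$

#### 3) Results for the sequence model

Let $r_H(\nu,\theta)$ be the risk of hard thresholding at level $\nu$ for one $\mathcal N(\theta,1)$ observation. Lemmas 14 and 16 of [1] and the Gaussian tail bound give, as $\nu\to\infty$,
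$$\begin{gathered}\sup_\theta r_H(\nu,\theta)=\nu^2-(2+o(1))\nu\sqrt{2\log\nu},\\ r_H(\nu,\theta)\le r_H(\nu,0)+1.2\,\theta^2,\qquad r_H(\nu,0)=O(\nu e^{-\nu^2/2}).\end{gathered}\tag{9}$$

Let $J$ be uniform on $[m]$. Let $b_m(a)$ be the Bayes risk, under squared error, for estimating $e_J$ from $\mathcal N(ae_J,I_m)$. It is nonincreasing in $a\ge0$, because a smaller amplitude can be simulated by scaling and adding noise. Put $\nu_m=\sqrt{2\log m}$ and $a_m=\nu_{m-1}-\sqrt{2\log\nu_{m-1}}$. Lemma 19 of [1] states that
$$a_m^2\,b_m(a_m)\ge\nu_m^2-(2+o(1))\nu_m\sqrt{2\log\nu_m}.\tag{10}$$

#### 4) From divergence to subspace loss

**Lemma 1.** *Let $\psi=\Psi_\lambda/g(\lambda)$.*

*(i) $F_\lambda$ is increasing and concave, and $F_\lambda(s)$ is nondecreasing in $\lambda$. For $s_i\in[0,1]$, $\sum_iF_\lambda(s_i)\ge\Psi_\lambda(\sum_is_i)$.*

*(ii) $x\le\psi(x)\le2x$ for $x\ge0$, and $F_\lambda(s)=(1+O(s))\,s\lambda^2/(1+\lambda)$ uniformly in $\lambda$.*

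*(iii) $\psi((1+a)x)\ge(1+a^2/(64r))\,\psi(x)$ for $0<x\le r$ and $0<a\le1$.*

*Proof.* The derivative $F_\lambda'(s)=\lambda^2(1-s)/(1+\lambda(1-s))$ is positive and decreasing on $[0,1)$. Moreover,
$$\partial_\lambda F_\lambda(s)=\frac{\lambda}{1+\lambda}-\frac{\lambda(1-s)^2}{1+\lambda(1-s)}\ge0 .$$
A concave function on $\{s\in[0,1]^r:\sum s_i=x\}$ is minimized at a vertex. A vertex has at most one fractional coordinate. This proves (i).

From $g(a)=\int_0^a y(1+y)^{-1}dy$ we get
$$\frac{a^2}{2(1+a)}\le g(a)\le\frac{a^2}{1+a}\qquad(a\ge0).\tag{11}$$
Also, $F'_\lambda(s)$ lies between $(1-s)\lambda^2/(1+\lambda)$ and $\lambda^2/(1+\lambda)$. Hence
$$1-(x-\lfloor x\rfloor)\le\psi'(x)\le2$$
off the integers. Concavity gives $F_\lambda(s)\ge sg(\lambda)$. These facts prove (ii).

If $x\le1/4$, the increment of $\psi$ over $[x,(1+a)x]$ is at least $ax/2\ge a\psi(x)/4$. If $x>1/4$, the interval has length at least $a/4$. The increment is then at least $(a/4)^2/2\ge a^2\psi(x)/(64r)$. This proves (iii). ∎

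**Lemma 2.** *Let $M\in\Theta(k,r,\lambda)$ and let $P$ be a projection of rank $r$. If $M'\succeq0$ has range contained in that of $P$, then*
$$D(M,M')\ge\Psi_\lambda(\ell(P,M)).$$

*Proof.* Write $P=UU^\top$ with $U^\top U=I_r$. Let $\lambda_1\ge\dots\ge\lambda_r$ be the spikes. Let $c_1\ge\dots\ge c_r$ be the squared singular values of $V^\top U$, so that $\ell(P,M)=\sum_i(1-c_i)$.

We have $\mathbb E_M\mathcal L(M)=\sum_i g(\lambda_i)$. By (5), $\mathbb E_M\mathcal L(M')\le\sum_ig(s_i^2)$, where $s_i$ are the singular values of $\Lambda^{1/2}V^\top U$.

Horn's inequality [23, Theorem 3.3.14] says that $\sum_if(s_i(AB))\le\sum_if(s_i(A)s_i(B))$ whenever $y\mapsto f(e^y)$ is increasing and convex. Here singular values are in decreasing order. The function $f(x)=g(x^2)$ qualifies. Therefore
$$D(M,M')\ge\sum_i[g(\lambda_i)-g(\lambda_ic_i)]=\sum_iF_{\lambda_i}(1-c_i).$$
Lemma 1(i) completes the proof. ∎

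### B. Two uniform likelihood bounds

The first bound compares likelihood differences with their means. Its constants do not depend on the sizes of the spikes.

**Lemma 3.** *Let the true $M\succeq0$ have rank $r$ and support $S_0$, with $|S_0|\le k$. Fix $\varepsilon\in(0,1)$. There is an event $\Omega$ with $\mathbb P(\Omega^c)\le Ce^{-cn}$ that has the following property. Given $0\le j\le k$ and $x\ge0$, outside a subset of $\Omega$ of probability at most $Ce^{-x}$, the inequality*
$$|\mathcal L(M)-\mathcal L(M')-D(M,M')|\le\varepsilon D(M,M')+C\,\frac{k+j\log(ep/j)+x}{n}$$
*holds on $\Omega$ for all $M'\succeq0$ of rank at most $r$ whose support has at most $j$ points outside $S_0$. For $j=0$, the term $j\log(ep/j)$ is read as zero.*

*Proof.* Define
$$E=\Sigma^{-1/2}\hat\Sigma\Sigma^{-1/2}-I,\qquad B=\Sigma^{1/2}\Sigma'^{-1}\Sigma^{1/2}-I .$$
The matrix $B$ has rank at most $2r$ and is supported in $T=S_0\cup\operatorname{supp}M'$. Let $\beta_i>-1$ be its nonzero eigenvalues, with unit eigenvectors $f_i$. Direct calculation gives
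$$D(M,M')=\sum_ig(\beta_i),\qquad \mathcal L(M)-\mathcal L(M')=D(M,M')+\sum_i\beta_if_i^\top Ef_i.\tag{12}$$

Let $V$ be an orthonormal basis of the range of $M$, and let $V_\perp$ complete it to an orthonormal basis of $\mathbb R^T$. Take $\Omega=\{\|V^\top EV\|\le\varepsilon/4\}$. Its probability is bounded by (8). Put $\delta^2=(k+j\log(ep/j)+x)/n$.

There are at most $(ep/j)^j$ choices of $T$, each with $|T|\le2k$. A union bound in (8) shows that, on $\Omega$ and outside probability $Ce^{-x}$, all of them satisfy
$$\|V^\top EV\|\le\min\{\varepsilon/4,C\delta\},\qquad \|V^\top EV_\perp\|\le C\delta,\qquad \|V_\perp^\top EV_\perp\|\le C(\delta+\delta^2).\tag{13}$$
For the middle bound, write $V^\top EV_\perp=n^{-1}G_1^\top G_2$ with independent standard Gaussian matrices $G_1,G_2$. Condition on $G_1$, which has $r$ columns, and use $\|G_1\|^2\le2n$ on $\Omega$.

Fix an eigenpair $(\beta,f)$ and put $f_\perp=(I-VV^\top)f$. By (13),
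$$|f^\top Ef|\le\min\{\varepsilon/4,C\delta\}+C\delta\|f_\perp\|+C\delta^2\|f_\perp\|^2 .$$

Suppose $\beta>0$. We have $I+B\succeq(1+\beta)ff^\top$ and $\Sigma^{1/2}f_\perp=f_\perp$. Therefore
$$(1+\beta)\|f_\perp\|^4\le f_\perp^\top\Sigma'^{-1}f_\perp\le\|f_\perp\|^2,$$
so $\|f_\perp\|^2\le1/(1+\beta)$. By (11), $\beta/\sqrt{1+\beta}\le\sqrt{2g(\beta)}$, which also gives $\beta\le2g(\beta)+\sqrt{2g(\beta)}$. Hence
$$|\beta f^\top Ef|\le\tfrac\varepsilon2g(\beta)+C\delta\sqrt{g(\beta)}+C\delta^2 .$$

If $-1<\beta<0$, the same bound follows from $|\beta|\le\min\{1,\sqrt{2g(\beta)}\}$. In either case it is at most $\varepsilon g(\beta)+C\delta^2$. Sum over the eigenpairs in (12). ∎

The second bound limits the likelihood that pure-noise coordinates can contribute. The exact coefficient of $jL$ is essential.

**Lemma 4.** *Let $M\in\Theta(k,r,\lambda)$ have support $S_0$, and let $L$ be sufficiently large. With probability at least $1-Ce^{-k}$,*
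$$\mathcal L(M')-\mathcal L(M'_{S\cap S_0})\le\frac{2L\,|S\setminus S_0|+Ck\log L}{n}$$
*for all $|S|\le k$ and all $M'\succeq0$ of rank at most $r$ supported in $S$.*

*Proof.* Call the left side $\Delta$. Put $J=S\setminus S_0$ and $j=|J|$; we may assume $j\ge1$. Arrange the data as a $p\times n$ matrix. Let $Z$ be its rows in $J$, divided by $\sqrt n$. Let $\Pi$ project $\mathbb R^n$ onto the span of the rows in $S_0$. Then $\Pi$ has rank at most $k$ and is independent of $Z$.

*Step 1: reduction to at most $r$ directions.* Write $M'=AA^\top$, where $A$ has $r$ columns. Let $A_1,A_2$ be its rows in $S\cap S_0$ and $J$. Under $M'$, the conditional law of the coordinates in $J$, given a value $x$ of those in $S\cap S_0$, is
$$\mathcal N\big(A_2(I+A_1^\top A_1)^{-1}A_1^\top x,\ \ I+A_2(I+A_1^\top A_1)^{-1}A_2^\top\big).$$
The quantity $n\Delta/2$ is the log-likelihood ratio of this conditional law against the standard normal law.

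Let $B=(b_1,\dots,b_d)$ be an orthonormal basis of the range of $A_2$, so $d\le r$. For some $H\succeq0$ and some matrix $Q=Q\Pi$,
$$\Delta=\|B^\top Z\|_F^2-\operatorname{tr}\big[(I+H)^{-1}(B^\top Z-Q)(B^\top Z-Q)^\top\big]-\log\det(I+H).$$
We have $(B^\top Z-Q)(B^\top Z-Q)^\top\succeq B^\top Z(I-\Pi)Z^\top B$. Choose the basis $B$ to make the latter matrix diagonal. Then (5) yields
$$\Delta\le\mathcal T_J(B):=\sum_{i=1}^d\Big[\|b_i^\top Z\Pi\|^2+h\big(\|b_i^\top Z(I-\Pi)\|^2\big)\Big].$$

*Step 2: a fixed frame.* Fix $J$ and an orthonormal frame $B$, and condition on $\Pi$. The $2d$ terms of $\mathcal T_J(B)$ are independent. The variables $n\|b_i^\top Z\Pi\|^2$ are chi-squared with at most $k$ degrees of freedom. The variables $n\|b_i^\top Z(I-\Pi)\|^2$ are chi-squared with at most $n$ degrees of freedom.

Chernoff's bound gives $\mathbb P\{\frac n2h(\chi_n^2/n)\ge y\}\le e^{-y}$ for $y>0$. With $\vartheta=1-1/L$, it follows that
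$$\mathbb E\exp\{\vartheta n\mathcal T_J(B)/2\}\le L^{r(k/2+1)}.$$

In the metric $\max_i\|b_i-b_i'\|$, the orthonormal frames have a $(1/L)$-net of at most $(1+2L)^{rk}$ frames. The number of sets $J$ of size $j$ is at most $(ep/j)^j\le e^{jL+k}$. Apply Markov's inequality and a union bound over $j,J,d$ and the net. With probability at least $1-e^{-k}$, every net point satisfies
$$n\mathcal T_J(B)/2\le\vartheta^{-1}(jL+Ck\log L)\le jL+C'k\log L.$$

*Step 3: passing from the net to all frames.* By (8) and a union bound, with probability at least $1-Ce^{-k}$, all $|J|\le k$ satisfy
$$\|Z\Pi\|^2\le Ct,\qquad \|Z(I-\Pi)Z^\top-I\|\le\gamma:=C(\sqrt t+t).$$
On $[0,1+\gamma]$, the function $h$ has Lipschitz constant at most $\min\{1,\gamma\}$. Replacing a frame by its nearest net point therefore changes $\mathcal T_J$ by at most
$$C\,(t+\gamma\min\{1,\gamma\})/L\le Ct/L=2Ck/n.$$
This proves the lemma. ∎

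### C. Proof of Theorem 1

#### 1) Upper bound

Fix $a\in(0,1]$ and choose $\varepsilon>0$ with $(1-\varepsilon)^{-1}<1+a^2/(64r)$. Let $M\in\Theta(k,r,\lambda)$ have support $S_0$. Write $\ell=\ell(\hat P,M)$. All estimates below are uniform in $M$.

First compare $(\hat S,\hat M)$ with $(\hat S\cap S_0,\hat M_{\hat S\cap S_0})$ in (6). On the event of Lemma 4, the number $j=|\hat S\setminus S_0|$ satisfies
$$2(L+\sqrt L)j\le2Lj+Ck\log L.$$
Thus $j\le j_0:=\lceil Ck\log L/\sqrt L\rceil$. Since $j_0=o(k)$, we have $j_0\log(ep/j_0)=o(kL)$.

Next compare $(\hat S,\hat M)$ with $(S_0,M)$. On every sample,
$$\mathcal L(M)-\mathcal L(\hat M)\le(1+L^{-1/2})\,t.\tag{14}$$
Apply Lemma 3 with $j=j_0$ and $x=k$. On $\Omega$, outside probability $Ce^{-k}$,
$$(1-\varepsilon)D(M,\hat M)\le(1+o(1))\,t.$$
If $\rho<r$, then $\Psi_\lambda(\rho)=t$. Lemmas 1(iii) and 2 now give, for large $n$,
$$\ell\le(1+a)\rho.\tag{15}$$
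If $\rho=r$, inequality (15) is automatic.

It remains to control the exceptional events. Apply Lemma 3 with $j=k$ and use (14). For every $x\ge0$,
$$\mathbb P\{\Omega,\ D(M,\hat M)>C(t+x/n)\}\le Ce^{-x}.$$
Lemmas 1(ii) and 2 give $\ell\le D(M,\hat M)/g(\lambda)$, and also $\ell\le r$. Integrating the tail, we obtain for $m=1,2,3$
$$\mathbb E[\ell^mI_\Omega]\le C\min\{1,\mu^{-1}\}^m,\qquad \mathbb P(\Omega^c)\le Ce^{-cn}.\tag{16}$$
These bounds are nonasymptotic once $L$ is large.

By Lemma 1(ii), $\rho\ge\min\{1,(2\mu)^{-1}\}$. So (15), (16) and the Cauchy–Schwarz inequality give
$$\mathbb E\ell\le(1+a)\rho+C\rho e^{-k/2}+Ce^{-cn}.$$
Finally, $g(\lambda)\le\lambda$ implies $\rho\ge\min\{1,(n\lambda)^{-1}\}\ge e^{-o(n)}$. The last two terms are therefore $o(\rho)$. Let $a\downarrow0$.

#### 2) Lower bound

We begin with one eigenvector. Take an anchor coordinate, with unit vector $e$, and $K$ further disjoint blocks of $m$ coordinates. Choose $J_b$ uniformly in block $b$, independently across blocks, and set
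$$w=K^{-1/2}\sum_{b=1}^Ke_{J_b},\qquad v=\sqrt{1-s}\,e+\sqrt s\,w,\qquad M=\lambda vv^\top.\tag{17}$$
The vector $w$ follows the independent block prior used in [1], rescaled to unit norm.

**Lemma 5.** *Fix $\varepsilon\in(0,1)$. Suppose $n,K,m\to\infty$, $s\in[0,1]$ and*
$$nF_\lambda(s)/2\le(1-\varepsilon)K\log m.$$
*If $w'$ is an independent draw from the posterior of $w$, then $\mathbb E\langle w,w'\rangle\to0$.*

*Proof.* Let $M_\varnothing=\lambda(1-s)ee^\top$, and let $\mathbb Q$ be the corresponding law of the sample. It does not depend on $w$. For a candidate $\tilde w$, let $\mathcal R(\tilde w)$ be its likelihood ratio against $\mathbb Q$. Put
$$\mathcal Z=m^{-K}\sum_{\tilde w}\mathcal R(\tilde w).$$
The marginal law of the data is $\mathcal Z\,d\mathbb Q$. Hence
$$\mathbb P(\mathcal Z\le e^{-K})\le e^{-K}.\tag{18}$$

Fix $\alpha\in(0,1)$, and let $\mathcal Z_\alpha$ be the part of $\mathcal Z$ coming from $\langle w,\tilde w\rangle\ge\alpha$. Condition on $w$. Let $S_0$ consist of the anchor and $J_1,\dots,J_K$.

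For $A\subseteq[K]$, let $M_A$ be the restriction of $M$ to the anchor and $\{J_b:b\in A\}$. Suppose $\tilde w$ agrees with $w$ exactly on the blocks in $A$. Then $\mathcal R(\tilde w)$ is the product of
$$\mathcal R_A=\exp\{\tfrac n2[\mathcal L(M_A)-\mathcal L(M_\varnothing)]\}$$
and a conditional likelihood ratio for the remaining coordinates of $\tilde w$.

Those coordinates lie outside $S_0$, so they are independent standard normals. The conditional ratio thus has mean one given the data on $S_0$. There are at most $m^{K-|A|}$ such candidates, and so
$$\mathbb E[\mathcal Z_\alpha\mid w,\text{ data on }S_0]\le\sum_{|A|\ge\alpha K}m^{-|A|}\mathcal R_A.\tag{19}$$

Put $\alpha_A=|A|/K$. By (7) and concavity,
$$D(M,M_\varnothing)=F_\lambda(s),\qquad D(M,M_A)=F_\lambda((1-\alpha_A)s)\ge(1-\alpha_A)F_\lambda(s).$$
Apply Lemma 3 with rank one, sparsity $K+1$, $j=0$, $x=K$ and accuracy $\varepsilon'=\varepsilon\alpha/4$. With probability tending to one, all $A$ satisfy
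$$\log\mathcal R_A\le(\alpha_A+2\varepsilon')\,nF_\lambda(s)/2+CK.$$
This event depends only on the data on $S_0$. On it, the right side of (19) is at most
$$2^Ke^{CK}m^{-\varepsilon\alpha K/2}\le e^{-3K}$$
for large $m$.

Markov's inequality and (18) show that $\mathcal Z_\alpha/\mathcal Z\le e^{-K}$ with probability tending to one. This ratio is the posterior probability that the overlap is at least $\alpha$. The overlap lies in $[0,1]$ and $\alpha$ is arbitrary, so the lemma follows. ∎

Now fix $a\in(0,1]$ and put $x=\rho/(1+a)$. By Lemma 1(iii), $\Psi_\lambda(x)\le(1-2\varepsilon)t$ for a fixed $\varepsilon>0$.

Choose $s_1,\dots,s_r\in[0,1]$ with sum $x$ and at most one fractional value. Then $\sum_iF_\lambda(s_i)=\Psi_\lambda(x)$. Set
$$m=\lfloor p/k\rfloor,\qquad K_i=\Big\lceil\frac{kF_\lambda(s_i)}{(1-\varepsilon)t}+\sqrt k\Big\rceil .$$
For large $n$,
$$\sum_iK_i\le k-r,\qquad nF_\lambda(s_i)/2\le(1-\varepsilon/2)K_i\log m.$$

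Draw independent vectors $v_i$ from (17), with parameters $(s_i,K_i,m)$, on disjoint groups of coordinates. The groups fit because $r+m(k-r)\le p$. The matrix $\lambda\sum_iv_iv_i^\top$ lies in $\Theta(k,r,\lambda)$. The posterior factorizes over groups, and Lemma 5 applies to each.

Let $\hat P$ be any estimator. Consider one group and omit its index. Put
$$\bar w=\mathbb E[w\mid X],\qquad \Gamma=\mathbb E[ww^\top\mid X],\qquad b=e^\top\hat Pe.$$
Since $\bar w\perp e$ and $\|\hat Pe-be\|^2=b-b^2\le1-b$,
$$2\sqrt{s(1-s)}\,|e^\top\hat P\bar w|\le(1-s)(1-b)+s\|\bar w\|^2 .$$
Also, $\operatorname{tr}(\hat P\Gamma)\le\sqrt r\,\|\Gamma\|_F$. Expanding $v^\top\hat Pv$ gives
$$\mathbb E\,v^\top\hat Pv\le1-s+s\,\mathbb E\|\bar w\|^2+s\sqrt r\,\mathbb E\|\Gamma\|_F .$$

We have $\mathbb E\|\bar w\|^2=\mathbb E\langle w,w'\rangle$ and $\mathbb E\|\Gamma\|_F^2=\mathbb E\langle w,w'\rangle^2$. Both tend to zero by Lemma 5. Summing over groups,
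$$R\ge\inf_{\hat P}\sum_i\mathbb E(1-v_i^\top\hat Pv_i)\ge(1-o(1))\sum_is_i=(1-o(1))\frac{\rho}{1+a}.$$
Let $a\downarrow0$ to finish the proof. ∎

### D. Proof of Theorem 2

By (11),
$$2\sigma^2kL\le\mu^{-1}\le4\sigma^2kL.\tag{20}$$
In particular, $\sigma^2kL^2\to0$. Errors of size $O(\sigma^2k\nu)$ are negligible relative to the second-order term.

#### 1) Upper bound

Let $M=\lambda_1vv^\top$ with $\lambda_1\ge\lambda$, and put $\varphi=\langle u,v\rangle$. Apply (16) to the pilot sample. For $m=1,2,3$,
$$\mathbb E(1-\varphi^2)^m\le C(\nu/\mu)^m+Ce^{-cn/\nu}.$$
The assumptions give $\nu^2/\mu\to0$. They also give $n/\nu\ge n^{3/4}/\sqrt2$ and $\sigma^2\ge e^{-\sqrt n}/n$, so $e^{-cn/\nu}=o(\sigma^2)$. Using $m=1$, then $m=3$ and (20), we obtain
$$\mathbb E[\varphi^{-2}I(\varphi^2\ge\tfrac12)]\le1+o(1/\nu),\qquad \mathbb P(\varphi^2<\tfrac12)=o(\sigma^2k\nu).\tag{21}$$

Condition on $u$ with $\varphi^2\ge1/2$. Put $\omega=1+\lambda_1\varphi^2$ and $v_\perp=v-\varphi u$. Given $y=u^\top X_i$, a second-stage observation is Gaussian with mean $y(u+\lambda_1\varphi v)/\omega$ and covariance
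$$I-uu^\top+(\lambda_1/\omega)\,v_\perp v_\perp^\top .$$

The variable $\chi=Nq/\omega$ has law $\chi_N^2$. Conditioning on all the projections $u^\top X_i$ therefore gives the representation
$$Y=\alpha v+\xi+z,$$
where
$$\alpha^2=\frac{\chi\lambda_1^2\varphi^2}{\omega},\qquad \xi=\frac{\chi-N}{\sqrt{\omega\chi}}\,u+\sqrt{\lambda_1/\omega}\;\zeta'v_\perp .$$
Here $z\sim\mathcal N(0,I_p)$, $\zeta'\sim\mathcal N(0,1)$ and $\chi$ are independent.

Since $\lambda_1\|v_\perp\|^2/\omega\le1$, we have $\|\xi\|^2\le(\chi-N)^2/\chi+\zeta'^2$. The inverse moments of $\chi_N^2$ give
$$\mathbb E\chi^{-1}=\frac1{N-2},\qquad \mathbb E\frac{\|\xi\|^2}{\chi}\le\frac CN,\qquad\text{and also}\qquad \frac1{\alpha^2}\le\frac{n\sigma^2}{\varphi^2\chi}.\tag{22}$$

Let $\theta=\alpha v+\xi$. Use the first bound of (9) on the support of $v$ and the other two bounds elsewhere. Since $pe^{-\nu^2/2}=k$,
$$\mathbb E_z\|\hat\theta-\theta\|^2\le B_n+1.2\|\xi\|^2,\qquad B_n=k\big(\nu^2-(2+o(1))\nu\sqrt{2\log\nu}\big).$$

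The distance from $\alpha v$ to the range of $\tilde P$ is at most $\|\hat\theta-\alpha v\|$. Hence
$$\ell(\tilde P,M)\le\alpha^{-2}\big[(1+\nu^{-1})\|\hat\theta-\theta\|^2+(1+\nu)\|\xi\|^2\big].$$
By (22) and $n/(N-2)=1+O(1/\nu)$,
$$\mathbb E[\ell(\tilde P,M)\mid u]\le\sigma^2\varphi^{-2}\,(B_n+O(k\nu)).$$
Together with (21), this gives $\mathbb E\ell(\tilde P,M)\le\sigma^2B_n+O(\sigma^2k\nu)$, uniformly in $M$.

#### 2) Lower bound

Use (17) with
$$K=k-1,\qquad m=\Big\lfloor\frac{p-1}{K}\Big\rfloor,\qquad s=Ka^2,\qquad a^2=\frac{\sigma^2a_m^2}{1+1/\nu}.$$
Each hidden coordinate of $v$ equals $a$. We have $\nu_m=\nu+O(1/\nu)$. For large $n$, $a^2\le\sigma^2\nu^2$, so $s=o(1/L)$.

Keep only the two off-diagonal blocks of $\hat P-vv^\top$ that join the anchor to the other coordinates. This gives
$$\ell(\hat P,M)\ge\big\|(I-ee^\top)\hat Pe-\sqrt{s(1-s)}\,w\big\|^2 .$$
By symmetry among blocks,
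$$R\ge s(1-s)\,\mathcal B,\tag{23}$$
where $\mathcal B$ is the Bayes risk for estimating $e_{J_1}$.

Revealing $J_2,\dots,J_K$ can only reduce $\mathcal B$. Let $T$ consist of these coordinates and the anchor. Let $y\in\mathbb R^n$ collect the variables $v_T^\top X_i$, scaled to unit variance.

Given the data on $T$, row $J_1$ of the data matrix has law $\mathcal N(\gamma y,(1+\tau)I_n)$. All other rows outside $T$ are independent standard normal vectors. Gaussian conditioning gives
$$\gamma^2=\frac{\lambda^2a^2(1-a^2)}{1+\lambda(1-a^2)}\le\frac{a^2}{n\sigma^2},\qquad \tau=\frac{\lambda a^2}{1+\lambda(1-a^2)}\le\frac{2\lambda a^2}{1+\lambda}.$$
Since $k\ge L$,
$$n\tau^2\le4a^4/\sigma^2\le16\sigma^2L^2=o(1/L).$$

Replace $\tau$ by zero. The Kullback–Leibler divergence between the two joint laws is $ng(\tau)/2\le n\tau^2/4$. By Pinsker's inequality, their total variation distance is $o(1/\nu)$. Estimators of $e_{J_1}$ may be restricted to the simplex, where the loss is at most $2$. The Bayes risk therefore changes by $o(1/\nu)$.

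In the modified experiment, the projections of the rows of block 1 onto $y/\|y\|$ are sufficient. They have law $\mathcal N(\gamma\|y\|e_{J_1},I_m)$.

By Chebyshev's inequality, $\|y\|^2\le n(1+1/\nu)$ except with probability $2\nu^2/n=O(1/L)$. On that event, $\gamma\|y\|\le a_m$. Monotonicity of $b_m$ gives
$$\mathcal B\ge b_m(a_m)-o(1/\nu).$$
Substitute this into (23) and apply (10):
$$R\ge\sigma^2k\,(1-O(1/\nu))\,a_m^2\big(b_m(a_m)-o(1/\nu)\big)\ge\sigma^2k\big(\nu^2-(2+o(1))\nu\sqrt{2\log\nu}\big).$$
This matches the upper bound. ∎
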